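# Uniqueness of Noisy Rational Expectations Equilibrium with Finitely Many Traders

Claude

*Autonomous unpublished manuscript*

**Abstract**

I study the competitive asset market of Diamond and Verrecchia (1981), where each of finitely many traders has a private signal and a private endowment. I prove that its linear equilibrium is the only equilibrium with continuous, downward-sloping demands and a Lipschitz price function. This holds for every number of traders and all parameter values. Earlier uniqueness theorems for noisy markets with dispersed information require a continuum of traders. The proof shows that the price can depend on a trader's signal and endowment only through one linear index. Every equilibrium with this property is linear, even without continuity. Some restriction is necessary, since the market also has a continuum of equilibria with discontinuous prices. With two traders, uniqueness survives arbitrary differences in risk aversion, signal precision and endowment risk.

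## 1 Introduction

People trade assets because they have news and because they have positions to hedge. In many markets, the same few participants have both motives. An airline that buys fuel futures may expect fuel to become expensive, or it may simply have added flights. Its counterparties see the price rise, but they cannot tell why.

Diamond and Verrecchia (1981) gave the standard model of such a market. Finitely many traders with constant absolute risk aversion observe their own signals and endowments, and they learn from the price. The model needs no noise traders, and it has an equilibrium in closed form. That equilibrium is found by guessing that the price is linear and verifying the guess.

But verifying a guess does not rule out other equilibria. What traders learn from the price depends on how they trade, and how they trade depends on what they learn. Can this loop support a nonlinear price function? If it cannot, what prevents it? The answer is known when informed traders share one signal or are individually negligible. To my knowledge, it has remained open when each trader has his own information and moves the price.

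To see the difficulty, consider two versions of the airline. One has bullish news and few flights, and the other has bearish news and many flights. In the linear equilibrium these differences can offset each other, so that the two submit the same demand schedule. Suppose instead that they submitted different schedules. They would then face different prices and draw different inferences, and these inferences might justify the difference in their schedules. A uniqueness proof must exclude all such self-confirming behavior.

I do this in two steps. First, I study *simple* equilibria, where the price depends on each trader only through the index of signal and endowment that appears in the linear equilibrium. A welfare comparison shows that the linear equilibrium is the only simple one.

Next, I show that every *regular* equilibrium is simple. The regular equilibria include all those with continuous, strictly decreasing demands and a Lipschitz price function. The main step is that the schedules of two types with different indices cannot cross. If they did, the crossing would persist at bounded prices as one type became more and more extreme. However, extreme types must push the price out of every bounded range.

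Finally, I construct a continuum of discontinuous equilibria, and I extend uniqueness to two traders with unequal characteristics. I do not determine whether the Lipschitz condition can be weakened to continuity. Nor do I cover the finite economy of Hellwig (1980), where the noise comes from outside the set of traders.

Section 2 presents the model and solves for the simple equilibria. Section 3 proves the main result, and Section 4 contains the extensions. The remaining proofs are in the Appendix.

### 1.1 Literature Review

Uniqueness beyond the linear class has been studied in markets without noise, in competitive markets with noise, and in models of strategic trading. I discuss these in turn.

DeMarzo and Skiadas (1998) prove uniqueness in a class of economies without noise that includes the model of Grossman (1976). Their reasoning is related to the no-trade theorem of Milgrom and Stokey (1982): a trader can always ignore his private information, and risk sharing limits what all traders can gain together. My proof for simple equilibria adapts this idea. It does not apply directly, since private endowments make the equilibrium only partially revealing. I apply it after a change of measure that is available only for simple price functions.

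The closest papers are Breon-Drish (2015) and Pálvölgyi and Venter (2016). Breon-Drish gives conditions for uniqueness among continuous price functions. They are met in the model of Grossman and Stiglitz (1980) and in the model of Hellwig (1980) with a continuum of investors. Pálvölgyi and Venter also prove uniqueness among continuous price functions in the former model, and they construct discontinuous equilibria in both. In those economies, informed demand separates into a term in the signal and a term in the price, whatever the price function is. Market clearing therefore reveals a known linear statistic. This fails in a finite economy, where a trader's inference depends on his own effect on the price. Section 3 supplies a different argument. Section 4.1 adapts the idea of Pálvölgyi and Venter of cutting the state space along a hyperplane.

Ganguli and Yang (2009) and Manzano and Vives (2011) find multiple linear equilibria in large markets where endowments have a common component. Here, endowments are independent, and the question concerns nonlinear equilibria.

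For the one-period model of Kyle (1985), uniqueness is studied by McLennan, Monteiro and Tourky (2017) and proved by Monteiro and Tourky (2026). There, a single strategic insider trades before seeing the price. Here, all traders are informed and all of them condition on the price.

## 2 Simple Equilibria

### 2.1 Setup

There are $N\ge2$ traders and one risky asset with payoff $v\sim\mathcal N(0,1/\tau_v)$. The zero mean is a normalization. Trader $i$ observes a signal $s_i=v+\varepsilon_i$, where $\varepsilon_i\sim\mathcal N(0,1/\tau)$. He also observes his endowment of the asset, $z_i\sim\mathcal N(0,\sigma^2)$. The variables $v,\varepsilon_1,\dots,\varepsilon_N,z_1,\dots,z_N$ are independent.

His *type* is $\omega_i=(s_i,z_i)$, and $\omega$ denotes the profile of types. If he buys $x$ units at the price $p$, his utility is
$$-\exp\{-\rho[z_iv+x(v-p)]\}.$$
The parameters $\tau_v,\tau,\sigma,\rho$ are positive. Traders take the price as given.

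**Definition 2.1.** An *equilibrium* consists of a Borel price function $P:\mathbb R^{2N}\to\mathbb R$ and Borel demand schedules $X_i:\mathbb R^2\times\mathbb R\to\mathbb R$ such that, almost surely,

1. $\sum_iX_i(\omega_i,P(\omega))=0$, and
2. $X_i(\omega_i,P(\omega))$ maximizes trader $i$'s expected utility given $\omega_i$ and $P(\omega)$, for each $i$.

I use regular conditional distributions throughout. Since $v$ is normal, these almost surely have all exponential moments. Thus, each trader's problem is finite and concave, even when his ex ante utility is not finite.

### 2.2 Analysis

Define the *index* of a type by $\theta(s,z)=\tau s-\rho z$. Let $\theta_i=\theta(\omega_i)$ and $\Theta=\sum_i\theta_i$, and set
$$\gamma=\frac{\tau}{\tau+\rho^2\sigma^2},\qquad \chi=1+(N-1)\gamma,\qquad \kappa=\tau_v+\chi\tau .$$
The *linear equilibrium* of Diamond and Verrecchia (1981) is
$$P^*(\omega)=\frac{\chi\,\Theta}{N\kappa},\qquad X_i^*(\omega_i,p)=\frac{1-\gamma}{\rho}\left(\theta_i-\frac{\kappa p}{\chi}\right).$$

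**Definition 2.2.** An equilibrium is *simple* if $P$ is a Borel function of $(\theta_1,\dots,\theta_N)$.

A simple price function may be nonlinear, discontinuous or asymmetric across traders.

**Theorem 2.1.** *The pair $(P^*,X^*)$ is an equilibrium. In every simple equilibrium, the price and the trades coincide with those of $(P^*,X^*)$ almost surely.*

The proof is in Appendix A.1. When the price is simple, each trader's problem amounts to minimizing a common convex loss under a common measure. A trader can always follow his linear schedule at the prevailing price, so his equilibrium loss is no larger than the loss from doing so. On the other hand, market clearing and convexity make the average equilibrium loss strictly larger whenever $P\ne P^*$.

## 3 Regular Equilibria

I now allow the price to depend on signals and endowments separately.

### 3.1 Regularity

**Definition 3.1.** An equilibrium is *regular* if it satisfies the following conditions.

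- **(R1)** Each $X_i$ is continuous.
- **(R2)** $P$ is Lipschitz, with some constant $K$.
- **(R3)** For every $\omega$, the price $P(\omega)$ is the only solution of $\sum_iX_i(\omega_i,p)=0$.
- **(R4)** For every $i$ and $\omega_i$, the function $P(\omega_i,\cdot)$ takes all real values.

Condition (R3) says that an auctioneer can find the price from the schedules alone. Condition (R4) says that no type can rule out any price, so that optimality constrains his whole schedule. Both are automatic when demands slope down.

**Lemma 3.1.** *If an equilibrium satisfies (R1) and (R2) and its schedules are strictly decreasing in the price, then it is regular.*

The proof is in Appendix A.3. In particular, the linear equilibrium is regular.

### 3.2 Comparing Two Types

Fix a regular equilibrium and a trader $i$. I write $a,b\in\mathbb R^2$ for his types and $y\in\mathbb R^d$ for the types of the others, where $d=2N-2$. Let
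$$X=X_i,\qquad Y(y,p)=\sum_{j\ne i}X_j(\omega_j,p),\qquad P_a(y)=P(a,y).$$
Let $w=1/(\tau_v+N\tau)$ be the variance of $v$ given all types.

**Lemma 3.2.** *There is $\varsigma\in\{-1,1\}$ such that $\varsigma[X(a,p)+Y(y,p)]$ and $P_a(y)-p$ have the same sign for all $a,y,p$.*

With downward-sloping demands, $\varsigma=1$. Define the gap between two schedules by
$$g_{ba}(p)=\varsigma[X(b,p)-X(a,p)].$$
Types $a$ and $b$ *meet* at $q$ if $g_{ba}(q)=0$. Type $b$ is *less responsive* than $a$ at $q$ if $g_{ba}$ is negative just below $q$ and positive just above it. The two types *cross* at $q$ if either one is less responsive than the other there.

**Lemma 3.3.** *Suppose that $a$ and $b$ meet at $q$ and $\theta(a)\ne\theta(b)$. Then there is $\delta>0$ such that any types $a'$ and $b'$ within distance $\delta$ of $a$ and $b$, respectively, meet at most once in $[q-\delta,q+\delta]$.*

Both lemmas are proved in Appendix A.4. The second is an instance of the logic of agreeing to disagree (Aumann, 1976). If two types meet twice, then a price between the two meeting points is the same event for both of them. On that event, they make nearly the same trade at nearly the same price. Thus, their indices must be nearly equal.

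### 3.3 Schedules Do Not Cross

At a single crossing, two types with different indices do make the same trade at the same price. This requires them to draw different inferences from that price, which in turn requires their schedules to have different slopes. The next lemma makes this quantitative without assuming that slopes exist. Let $c_0=\sqrt w/d$.

**Lemma 3.4.** *Suppose that $b$ is less responsive than $a$ at $q$ and $\theta(a)\neq\theta(b)$. Let $L>0$. Suppose that for each $p$ near $q$, some type $b(p)$ with $|b(p)-b|\le L|p-q|$ meets $a$ at $p$. Then*
$$1+KL\ \ge\ \exp\{c_0|\theta(b)-\theta(a)|\}.$$

The proof is in Appendix A.5. The lemma says that the crossing price barely moves with $b$ when the indices are far apart.

**Proposition 3.1.** *In a regular equilibrium, two types of a trader with different indices never cross.*

The proof is in Appendix A.6. It moves the less responsive type along a ray on which the difference in indices grows. By Lemma 3.3, the crossing persists. By Lemma 3.4, the crossing price stays bounded. Arbitrarily extreme types would then face bounded prices against ordinary counterparties, which is inconsistent with optimality.

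### 3.4 Every Regular Equilibrium Is Simple

**Theorem 3.1.** *In a regular equilibrium, each $X_i(\omega_i,p)$ depends on $\omega_i$ only through $\theta_i$. Hence, the equilibrium is simple.*

The proof is in Appendix A.7. If two types with the same index had different schedules, some nearby type with a different index would have to cross a schedule between them.

### 3.5 The Main Result

**Theorem 3.2.** *For every $N\ge2$ and all $\tau_v,\tau,\sigma,\rho>0$, the linear equilibrium is the only regular equilibrium. In particular, it is the only equilibrium with a Lipschitz price function and continuous schedules that are strictly decreasing in the price.*

*Proof.* By Theorems 3.1 and 2.1, a regular equilibrium has the same price and trades as $(P^*,X^*)$ almost surely. By continuity, this holds at every $\omega$. By (R4), each pair $(\omega_i,p)$ occurs at some $\omega$, so $X_i=X_i^*$ everywhere. The second claim follows from Lemma 3.1. ∎

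## 4 Extensions

### 4.1 Discontinuous Equilibria

Theorems 2.1 and 3.2 both restrict the equilibrium. Without any restriction, uniqueness fails.

**Proposition 4.1.** *For every $N\ge2$ and all parameter values, there is a continuum of equilibria, no two of which have almost surely equal prices. In each of them, the price jumps across a hyperplane.*

The construction is in Appendix A.8. The price reveals $\Theta$ together with one extra bit about trader 1's type. Good news raises the price above a threshold, and bad news lowers it below the threshold. Thus, the other traders can read the bit from the price.

### 4.2 Unequal Traders

Now let trader $i$ have his own parameters $\rho_i,\tau_i,\sigma_i>0$ and the index $\theta_i=\tau_is_i-\rho_iz_i$. Appendices A.2–A.7 never compare the parameters of different traders. They apply as written, with $\rho$ and $\tau$ referring to the trader under consideration and $w=1/(\tau_v+\sum_j\tau_j)$. Thus, Theorem 3.1 holds for any number of unequal traders. With two traders, this is again enough for uniqueness.

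**Proposition 4.2.** *Let $N=2$, with arbitrary individual parameters. There is a linear equilibrium with which every simple equilibrium coincides almost surely. It is the only regular equilibrium.*

The proof is in Appendix A.9.

## A Appendix

### A.1 Uniqueness of the Simple Equilibrium

*Proof of Theorem 2.1.* Let $\eta_j=s_j+z_j/(\rho\sigma^2)$. The pair $(\theta_j,\eta_j)$ is an invertible linear function of $\omega_j$. Given $v$, its coordinates are independent, with
$$\theta_j\sim\mathcal N(\tau v,\tau/\gamma),\qquad \eta_j\sim\mathcal N(v,1/h),\qquad h=(1-\gamma)\tau .$$
Let $\nu$ be the probability measure on type profiles under which all these coordinates are independent, with $\theta_j\sim\mathcal N(0,\tau/\gamma)$ and $\eta_j\sim\mathcal N(0,1)$. It has the same null sets as the true distribution of $\omega$.

Given $\omega_i$, the true density of $(v,(\theta_j)_{j\ne i})$ with respect to Lebesgue measure times the corresponding marginal of $\nu$ is proportional to
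$$\exp\Big\{-\frac{\kappa v^2}{2}+\Big(\tau s_i+\gamma\sum_{j\ne i}\theta_j\Big)v\Big\}.\tag{1}$$
Suppose $P$ is simple. Given $\omega_i$, it is a function of $(\theta_j)_{j\ne i}$. By Bayes' rule, trader $i$ therefore chooses $x$ to minimize
$$\mathbb E_\nu\Big[\int \exp\Big\{-\frac{\kappa v^2}{2}+(u_i(x)+\kappa P)v+\rho xP\Big\}\,dv\ \Big|\ \omega_i,P\Big],$$
where $u_i(x)=(1-\gamma)\theta_i-\rho x+\gamma\Theta-\kappa P$. The inner integral is a constant times
$$\exp\Big\{\frac{u_i(x)^2}{2\kappa}+\gamma\Theta P+(1-\gamma)\theta_iP-\frac{\kappa P^2}{2}\Big\}.$$
The last two terms in the exponent are known to the trader and do not depend on $x$. Thus, with $H(u)=e^{u^2/2\kappa}$, he minimizes
$$\mathbb E_\nu\big[H(u_i(x))\,e^{\gamma\Theta P}\mid\omega_i,P\big].\tag{2}$$

Let $D=\gamma(\Theta-N\kappa P/\chi)$. Since $\chi-N\gamma=1-\gamma$, we have
$$u_i(x)=D+\rho\,[X_i^*(\omega_i,P)-x],\qquad \rho\sum_iX_i^*(\omega_i,P)=\frac{1-\gamma}{\gamma}D.\tag{3}$$
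If $P=P^*$, then $D=0$. The schedules $X^*$ then clear the market and give $u_i=0$, which minimizes $H$ pointwise. Hence, $(P^*,X^*)$ is an equilibrium.

Now consider any simple equilibrium, and write $u_i=u_i(X_i(\omega_i,P))$. Trader $i$ could choose $X_i^*(\omega_i,P)$ instead. By (2), (3) and iterated expectations,
$$\mathbb E_\nu[H(u_i)e^{\gamma\Theta P}\mid P]\le\mathbb E_\nu[H(D)e^{\gamma\Theta P}\mid P].\tag{4}$$

The right side is almost surely finite. To see this, note that $N\gamma\tau<\kappa$, so there is $\xi$ with $\gamma^2/(2\kappa)<\xi<\gamma/(2N\tau)$. The integrand is at most $C(P)e^{\xi\Theta^2}$ for a finite Borel function $C$. Moreover, $e^{\xi\Theta^2}$ is $\nu$-integrable, since $\Theta\sim\mathcal N(0,N\tau/\gamma)$ under $\nu$.

By (3) and market clearing, $\frac1N\sum_iu_i=\frac{\chi}{N\gamma}D$, where $\chi>N\gamma$. Since $H$ is convex and strictly increasing in $|u|$,
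$$\frac1N\sum_iH(u_i)\ \ge\ H\Big(\frac{\chi}{N\gamma}D\Big)\ \ge\ H(D).$$
Averaging (4) over $i$ shows that both inequalities are almost surely equalities. The second equality gives $D=0$, so $P=P^*$. The first then gives $u_i=0$ for every $i$. By (3), the trades are those of $X^*$. ∎

### A.2 Optimality on an Interval of Prices

In this subsection and the next, I assume only (R1) and (R2). They imply that the market clears at $P(\omega)$ for every $\omega$. I use the notation of Section 3.2.

Let $Q$ be the distribution of $(v,y)$ given $s_i=0$. Under $Q$, the vector $y$ has a positive continuous density, and $v$ given $y$ is normal with variance $w$. Given the type $a=(s,z)$, the distribution of $(v,y)$ has density proportional to $e^{\tau sv}$ with respect to $Q$. Define
$$\lambda_a(p)=\theta(a)-\rho X(a,p).$$
The first-order condition says that, for almost every $a$,
$$\mathbb E_Q\big[(v-P_a)e^{\lambda_a(P_a)v}\mid P_a\big]=0\quad\text{almost surely.}\tag{5}$$

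For a Borel set $A\subset\mathbb R^d$ of positive measure, consider the probability measure proportional to $e^{\lambda v}\mathbf 1_A(y)\,dQ$. I call it the *tilted* measure. Let $M(A,\lambda)$ be the mean of $v$ under it. Tilting does not change the variance of $v$ given $y$. Hence, $\partial M/\partial\lambda$, which is the tilted variance of $v$, is at least $w$. It follows that $M(A,\cdot)$ has an inverse $\Lambda(A,\cdot)$, defined on $\mathbb R$, which is increasing and $(1/w)$-Lipschitz.

For a given price $q$, let
$$G_\pm(A,\lambda)=\mathbb E_Q\big[(v-q)^\pm e^{\lambda(v-q)}\mathbf 1_A(y)\big].$$
Then $G_+(A,\lambda)=G_-(A,\lambda)$ exactly when $\lambda=\Lambda(A,q)$. Writing $t=v-q$ and taking expectations under the tilted measure,
$$\frac{\partial}{\partial\lambda}\log\frac{G_+}{G_-}=\frac{\mathbb E(t^+)^2}{\mathbb E t^+}+\frac{\mathbb E(t^-)^2}{\mathbb E t^-}\ \ge\ \frac{\mathbb E t^2}{\mathbb E|t|}\ \ge\ \sqrt{\mathbb E t^2}\ \ge\ \sqrt w.\tag{6}$$

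The next lemma turns (5) into a statement about every type.

**Lemma A.1.** *Let $a$ be any type, $I$ a bounded interval, and $q$ a point in its closure. If $A=\{y:P_a(y)\in I\}$ has positive measure, then*
$$\inf_I\lambda_a-\frac{|I|}{w}\ \le\ \Lambda(A,q)\ \le\ \sup_I\lambda_a+\frac{|I|}{w}.$$

*Proof.* Fix $\ell<\inf_I\lambda_a$ and $p'>\sup I$. By continuity, there is a bounded open interval $J\subset(-\infty,p')$ containing the closure of $I$ such that $\lambda_{a'}\ge\ell$ on $J$ for all $a'$ near $a$.

Take such an $a'$ that satisfies (5). Conditional on $P_{a'}=p\in J$, the mean of $v$ under the tilt $\lambda_{a'}(p)$ is $p$. Under the smaller tilt $\ell$, it is at most $p$, and so at most $p'$. Thus,
$$\mathbb E_Q\big[(v-p')e^{\ell v}f(P_{a'})\big]\le0$$
for every continuous $f:\mathbb R\to[0,1]$ that vanishes outside $J$.

First let $a'\to a$ through types that satisfy (5). Then let $f\to\mathbf 1_I$ pointwise. Dominated convergence gives $M(A,\ell)\le p'$. Hence, $\Lambda(A,q)\ge\ell-(p'-q)/w$. Letting $\ell\uparrow\inf_I\lambda_a$ and $p'\downarrow\sup I$ proves the lower bound. The upper bound is symmetric. ∎

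### A.3 Extreme Types

**Lemma A.2.** *As $|\theta(b)|\to\infty$, we have $|P_b(0)|\to\infty$. If the schedules are decreasing in the price, then $P_b(0)\to+\infty$ as $\theta(b)\to+\infty$, and $P_b(0)\to-\infty$ as $\theta(b)\to-\infty$.*

*Proof.* Let $B$ be the closed unit ball in $\mathbb R^d$. Set $q=P_b(0)$, $I=P_b(B)$ and $A=\{y:P_b(y)\in I\}$. Then $I\subset[q-K,q+K]$ is an interval and $A\supset B$.

Fix $C$ and suppose that $q\le C$. If $\Lambda=\Lambda(A,q)$ is nonnegative, then
$$e^{\Lambda}\,Q(y\in B,\ v\ge C+1)\le G_+(A,\Lambda)=G_-(A,\Lambda)\le\mathbb E_Q(C-v)^+.$$
Hence, $\Lambda\le C_1$ for a constant $C_1$ that does not depend on $b$. By Lemma A.1,
$$\theta(b)\le C_1+\frac{2K}{w}+\rho\sup_{p\in I}X(b,p).$$

Each $p\in I$ equals $P_b(y)$ for some $y\in B$, and then $X(b,p)=-Y(y,p)$. If $|q|\le C$, this is bounded uniformly in $b$, by the continuity of $Y$. If the schedules are decreasing and only $q\le C$ is assumed, it is at most $\max_{y\in B}[-Y(y,C+K)]$. In either case, $\theta(b)$ is bounded above.

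Symmetrically, $\theta(b)$ is bounded below if $|q|\le C$, or if the schedules are decreasing and $q\ge-C$. ∎

*Proof of Lemma 3.1.* Strict monotonicity gives (R3). For (R4), apply Lemma A.2 to a trader $j\ne i$. When all other types are zero, the price is unbounded in both directions as $\omega_j$ varies. By (R2), the same is true for any fixed $\omega_i$. The continuous function $P(\omega_i,\cdot)$ therefore takes all real values. ∎

### A.4 Meeting Points

From here through Appendix A.7, the equilibrium is regular.

*Proof of Lemma 3.2.* The sets $\{(\omega,p):p<P(\omega)\}$ and $\{(\omega,p):p>P(\omega)\}$ are connected. By (R1) and (R3), excess demand has a constant nonzero sign on each of them. It remains to show that the two signs differ.

Suppose both are positive; the other case is symmetric. Take any $a,b,p$, and use (R4) to find $y$ with $P_a(y)=p$. Then
$$X(a,p)+Y(y,p)=0\le X(b,p)+Y(y,p).$$
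Since $a$ and $b$ are arbitrary, $X(\cdot,p)$ is constant. This applies to every trader, so excess demand does not depend on $\omega$. By (R3), $P$ is then constant, contradicting (R4). ∎

Lemma 3.2 has the following consequences for every $y$:
$$\text{if }g_{ba}(p)=0,\text{ then }P_a(y)-p\text{ and }P_b(y)-p\text{ have the same sign or are both zero;}\tag{7}$$
$$\text{if }g_{ba}(p)\ne0\text{ and }P_a(y)-p\text{ has the sign of }g_{ba}(p),\text{ then so does }P_b(y)-p.\tag{8}$$

*Proof of Lemma 3.3.* Suppose that $a'$ and $b'$ meet at $p_1<p_2$ in $[q-\delta,q+\delta]$. By (7),
$$A:=\{y:p_1<P_{a'}(y)<p_2\}=\{y:p_1<P_{b'}(y)<p_2\}.$$
This set is open, and it is nonempty by (R4). Apply Lemma A.1 to both $a'$ and $b'$. By (R1), it shows that $\Lambda(A,p_1)$ is within $\epsilon(\delta)$ of both $\lambda_a(q)$ and $\lambda_b(q)$. Here $\epsilon(\delta)$ does not depend on $a',b',p_1,p_2$, and it tends to zero with $\delta$.

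However, $a$ and $b$ meet at $q$, so $\lambda_b(q)-\lambda_a(q)=\theta(b)-\theta(a)\ne0$. This is a contradiction for small $\delta$. ∎

### A.5 How Fast a Crossing Can Move

*Proof of Lemma 3.4.* Let $k=1+KL$ and $\Delta=|\theta(b)-\theta(a)|$. Define
$$A_\delta=\{y:|P_a(y)-q|\le\delta\},\qquad B_\delta=\{y:|P_b(y)-q|\le\delta\}.$$
Both sets have positive measure, by (R2) and (R4). I claim that, for all small $\delta$,
$$A_{\delta/k}\subset B_\delta\subset A_\delta.\tag{9}$$

For the first inclusion, let $y\in A_{\delta/k}$ and $p=P_a(y)$. Since $b(p)$ meets $a$ at $p$, (7) gives $P_{b(p)}(y)=p$. By (R2), $|P_b(y)-p|\le KL|p-q|$. Hence, $|P_b(y)-q|\le k|p-q|\le\delta$.

For the second inclusion, note that $g_{ba}(q-\delta)<0<g_{ba}(q+\delta)$. By (8), $P_a(y)>q+\delta$ implies $P_b(y)>q+\delta$. Likewise, $P_a(y)<q-\delta$ implies $P_b(y)<q-\delta$. This proves (9).

Suppose first that $\theta(b)>\theta(a)$, so that $\lambda_b(q)=\lambda_a(q)+\Delta$. Fix $\epsilon\in(0,\Delta/2)$, and evaluate $G_\pm$ at $\lambda=\lambda_b(q)-\epsilon$. By Lemma A.1, as $\delta\to0$,
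$$\Lambda(A_\delta,q)\to\lambda_a(q),\qquad\Lambda(B_\delta,q)\to\lambda_b(q).$$
Thus, for all small $\delta$, we have $\Lambda(B_\delta,q)\ge\lambda$ and $\Lambda(A_\delta,q)\le\lambda-(\Delta-2\epsilon)$. By (6) and (9),
$$G_+(A_{\delta/k})\le G_+(B_\delta)\le G_-(B_\delta)\le G_-(A_\delta)\le e^{-\sqrt w(\Delta-2\epsilon)}\,G_+(A_\delta).$$
Fix one small $\delta$ and iterate. For every $n$,
$$G_+(A_{\delta k^{-n}})\le e^{-n\sqrt w(\Delta-2\epsilon)}\,G_+(A_\delta).$$

On the other hand, choose $y_0$ with $P_a(y_0)=q$. By (R2), the set $A_{\delta k^{-n}}$ contains the ball of radius $\delta k^{-n}/K$ around $y_0$. As a function of the set, $G_+$ is a measure on $\mathbb R^d$ with a positive continuous density. Hence, the left side is at least a positive constant times $k^{-nd}$. Letting $n\to\infty$ and then $\epsilon\to0$ gives $k^d\ge e^{\sqrt w\Delta}$, as required.

If $\theta(b)<\theta(a)$, take $\lambda=\lambda_b(q)+\epsilon$ and exchange the roles of $G_+$ and $G_-$. ∎

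### A.6 No Crossing

*Proof of Proposition 3.1.* Suppose that $b$ is less responsive than $a$ at $q_0$ and that $\Delta_0=|\theta(b)-\theta(a)|>0$. Let $b_r=b+re$ for $r\ge0$. Choose the unit vector $e$ so that
$$|\theta(b_r)-\theta(a)|=\Delta_0+m_0r,\qquad m_0=\sqrt{\tau^2+\rho^2}.$$

*Step 1: The crossing can be continued.* Suppose that $b_{r_0}$ meets $a$ at some price $q$, and take $\delta$ from Lemma 3.3. The gap $g_{b_{r_0}a}$ is nonzero at $q-\delta$ and $q+\delta$. For $r$ near $r_0$, the gap $g_{b_ra}$ has the same signs at these two prices and has at most one zero between them. There are two cases.

1. The signs are negative and positive, respectively. Then each $g_{b_ra}$ has exactly one zero in the interval, and $b_r$ is less responsive than $a$ there. The zero is continuous in $r$, by uniqueness and (R1).
2. The signs follow any other pattern. Then no nearby $b_r$ is less responsive than $a$ at any point of $(q-\delta,q+\delta)$.

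Case 1 holds at $(0,q_0)$. Hence, there is a continuous function $q(r)$ on a maximal interval $[0,r^*)$ such that $q(0)=q_0$ and $b_r$ is less responsive than $a$ at $q(r)$.

If $r^*<\infty$, then $q(r)$ cannot have a finite limit as $r\uparrow r^*$. Otherwise, $b_{r^*}$ would meet $a$ at the limit, and Case 2 could not hold there. Case 1 would then extend the function beyond $r^*$.

*Step 2: The crossing moves slowly.* I claim that, for $0\le r_1<r_2<r^*$,
$$|q(r_2)-q(r_1)|\le\frac{K(r_2-r_1)}{e^{c_0(\Delta_0+m_0r_1)}-1}.\tag{10}$$
Assume $q(r_1)\ne q(r_2)$. For $p$ between these prices, let $r(p)$ be the smallest $r\in[r_1,r_2]$ with $q(r)=p$. By the intermediate value theorem, $r(\cdot)$ is monotone. It is therefore differentiable almost everywhere, with $\int|r'|\le r_2-r_1$. Hence, at some interior point $p_0$,
$$|r'(p_0)|\le L_0:=\frac{r_2-r_1}{|q(r_2)-q(r_1)|}.$$
For any $L>L_0$, apply Lemma 3.4 to the types $a$ and $b_{r(p_0)}$ at the price $p_0$, with $b(p)=b_{r(p)}$. It gives $1+KL\ge e^{c_0(\Delta_0+m_0r_1)}$. Letting $L\downarrow L_0$ proves (10).

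*Step 3: Contradiction.* By (10), $q(\cdot)$ is Lipschitz, so Step 1 gives $r^*=\infty$. Summing (10) over consecutive unit intervals shows that $q(\cdot)$ is bounded.

By (R4) and continuity, there is a compact segment $T\subset\mathbb R^d$ such that $P_a(T)$ contains the range of $q(\cdot)$. For each $r$, choose $y_r\in T$ with $P_a(y_r)=q(r)$. By (7), $P_{b_r}(y_r)=q(r)$. Then (R2) implies that $P_{b_r}(0)$ is bounded. Since $|\theta(b_r)|\to\infty$, this contradicts Lemma A.2. ∎

### A.7 Reduction to the Index

*Proof of Theorem 3.1.* Suppose that $\theta(a_0)=\theta(a_1)$ and $X(a_0,p_0)<X(a_1,p_0)$. Choose $a$ on the segment $[a_0,a_1]$ such that $X(a,p_0)$ lies strictly between these two values. Translate the segment slightly to obtain a segment $[b_0,b_1]$ whose types share an index different from $\theta(a)$. If the translation is small, then
$$X(b_0,p_0)<X(a,p_0)<X(b_1,p_0).$$

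Take any $b\in[b_0,b_1]$. The zeros of $X(b,\cdot)-X(a,\cdot)$ are isolated, by Lemma 3.3. The function does not change sign at any of them, by Proposition 3.1. Hence, it is either nonnegative everywhere or nonpositive everywhere, but not both.

These two alternatives divide $[b_0,b_1]$ into disjoint closed sets, one containing $b_1$ and the other containing $b_0$. This is impossible, since the segment is connected. Therefore, $X(a,p)$ depends on $a$ only through $\theta(a)$.

The same holds for every trader. By (R3), $P$ is a function of the indices, and this function is continuous by (R2). ∎

### A.8 Construction of Discontinuous Equilibria

*Proof of Proposition 4.1.* Recall $\eta_1$ and $h$ from Appendix A.1, and set
$$\zeta^2=\frac1\kappa+\frac1h,\qquad\beta=\frac{h}{\kappa+h},\qquad\alpha=\frac{N\kappa}{(N-1)h}.$$
Let $m(t)=\varphi(t)/(1-\Phi(t))$ be the hazard rate of the standard normal distribution. It satisfies $0<m'<1$ (Sampford, 1953). Moreover, $m(t)-t$ decreases from $+\infty$ to $0$. Hence, the equations
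$$\pi=\frac{\zeta}{1+\alpha}\Big(\frac{\beta m(t)}{N}-t\Big),\qquad\psi(\pi)=\frac{\zeta}{1+\alpha}\big(m(t)-t\big),\qquad t\in\mathbb R,$$
define a continuous increasing bijection $\psi:\mathbb R\to(0,\infty)$.

Let $\mu_\pi=(N\pi-\psi(\pi))/(N-1)$. Using $\alpha\beta(N-1)=N(1-\beta)$, we obtain
$$\mu_\pi=-\frac{\zeta}{1+\alpha}\Big(t+\frac{\alpha\beta m(t)}{N}\Big),\qquad-\alpha\pi-\mu_\pi=\zeta t,\qquad\mu_\pi+\beta\zeta m(t)=\psi(\pi).$$
Suppose that $V\sim\mathcal N(\mu_\pi,1/\kappa)$ and that $\eta$ is $V$ plus independent $\mathcal N(0,1/h)$ noise. Then $\eta$ has variance $\zeta^2$, and the regression coefficient of $V$ on $\eta$ is $\beta$. The formula for the mean of a truncated normal variable gives
$$\mathbb E[V\mid\eta>-\alpha\pi]=\mu_\pi+\beta\zeta m(t)=\psi(\pi).\tag{11}$$

Fix $c\in\mathbb R$. Let $S=1$ if $\eta_1-c+\alpha(P^*-c)>0$, and let $S=-1$ otherwise. Define
$$P=c+S\,\psi\big(S(P^*-c)\big),\qquad\mu=\frac{NP^*-P}{N-1}.$$
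Observing $P$ is equivalent to observing $(S,\Theta)$. Thus, the following trades are functions of own type and price:
$$\rho X_1=(1-\gamma)\theta_1+\gamma\Theta-\kappa P,\qquad\rho X_j=(1-\gamma)\theta_j+\gamma\Theta-\kappa\mu\quad(j\ne1).$$
Their sum is zero, since $\chi\Theta=N\kappa P^*$.

By concavity, a trade is optimal if the posterior of $v$, tilted by $e^{-\rho(z_i+X_i)v}$, has mean $P$. Trader 1 can compute $S$ from his type and $\Theta$, so his posterior density is proportional to (1). After tilting, it is $\mathcal N(P,1/\kappa)$, as required.

Trader $j\ne1$ also learns from $S$. Given $v$, the variable $\eta_1$ is independent of $(\omega_j,\Theta)$. His posterior is therefore proportional to (1) times the probability of the observed $S$ given $v$ and $\Theta$. After tilting, it is $\mathcal N(\mu,1/\kappa)$ times that probability, up to normalization. Apply (11) with
$$V=S(v-c),\qquad\eta=S(\eta_1-c),\qquad\pi=S(P^*-c),$$
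and note that $\mu_\pi=S(\mu-c)$. It shows that the tilted mean of $v$ is $P$. Hence, this is an equilibrium.

Its price is continuous off the hyperplane $\eta_1+\alpha P^*=(1+\alpha)c$ and jumps across it. Different values of $c$ give different hyperplanes. The corresponding prices therefore differ with positive probability. ∎

### A.9 Two Unequal Traders

*Proof of Proposition 4.2.* Throughout, $\{i,j\}=\{1,2\}$. Let
$$\gamma_i=\frac{\tau_i}{\tau_i+\rho_i^2\sigma_i^2},\qquad\kappa_i=\tau_v+\tau_i+\gamma_j\tau_j.$$
Then $\gamma_j\tau_j<\kappa_i$ and $\gamma_j\kappa_j<\kappa_i$. Define $\nu$ as in Appendix A.1, with $\theta_i\sim\mathcal N(0,\tau_i/\gamma_i)$.

The calculation leading to (2) shows that, at a simple price function, trader $i$ minimizes $\mathbb E_\nu[e^{u_i^2/2\kappa_i}W\mid\omega_i,P]$, where
$$u_i=\theta_i-\rho_ix+\gamma_j\theta_j-\kappa_iP,\qquad W=e^{(\gamma_1\theta_1+\gamma_2\theta_2)P}.$$
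In a simple equilibrium, evaluate $u_i$ at the equilibrium trade and let $U_i=\mathbb E_\nu[e^{u_i^2/2\kappa_i}W\mid P]$.

Trader $i$ could change his trade so as to replace $u_i$ by $\gamma_j\theta_j$. Since $\gamma_j^2/\kappa_i<\gamma_j/\tau_j$, the argument following (4) shows that $U_i$ is almost surely finite.

Because $X_j=-X_i$, the difference $u_i-\gamma_ju_j$ is almost surely a function of $(\omega_i,P)$. Hence, trader $i$ could also replace $u_i$ by $\gamma_ju_j$. This gives
$$U_i\le\mathbb E_\nu\big[e^{\gamma_j^2u_j^2/2\kappa_i}W\mid P\big]\le U_j,$$
where the second inequality uses $\gamma_j^2/\kappa_i<1/\kappa_j$. The same holds with $i$ and $j$ exchanged, so all these inequalities are equalities. It follows that $u_1=u_2=0$ almost surely.

Together with market clearing, these two equations give
$$P=\frac{(\rho_2+\rho_1\gamma_1)\theta_1+(\rho_1+\rho_2\gamma_2)\theta_2}{\rho_1\kappa_2+\rho_2\kappa_1},\qquad X_i=\frac{(\kappa_j-\gamma_i\kappa_i)\theta_i-(\kappa_i-\gamma_j\kappa_j)\theta_j}{\rho_1\kappa_2+\rho_2\kappa_1}.$$
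Here $P$ is strictly increasing in $\theta_j$, and $X_i$ is strictly decreasing in $\theta_j$. Thus, $X_i$ can be written as a linear function of $(\theta_i,P)$ that is strictly decreasing in $P$.

These schedules clear the market. They are optimal because they give $u_i=0$. By Lemma 3.1, they form a regular equilibrium. Theorem 3.1 and the proof of Theorem 3.2 show that there is no other. ∎
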